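\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dk}{\,\frac{dk}{(2\pi)^3}}

\begin{document}
\title{\bf Absence of a spinodal for the hypernetted-chain equation with Lennard-Jones type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional hypernetted-chain equation for a Lennard-Jones type fluid has neither a spinodal nor a critical point: the compressibility of its physical solutions is bounded on every compact set of positive densities and temperatures. This confirms a numerical prediction of Brey and Santos (1986) and Belloni (1993). The proof combines an a priori bound for all solutions with an estimate showing that the Morse index grows at least like the logarithm of the compressibility. We also show that at low temperature the gas branch ends at a square-root branch point, whose position we compute asymptotically, and that an attractive tail of order $r^{-4}$ can produce a true spinodal.
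\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification:} {\scriptsize 45G10, 47J15, 82B21, 82B26, 82D15}\\
{\it\footnotesize Key words:} {\scriptsize Ornstein--Zernike equation, hypernetted-chain closure, spinodal, Morse index, a priori bounds, branches of solutions.}

\section{Introduction}

This paper is concerned with the way in which branches of radial solutions of the non-local problem
\[
(P)\quad\left\{\begin{array}{ll}
h=c+\rho\,c*h&\mbox{in }\R^3,\\[2pt]
1+h=\exp(-\beta v+h-c)&\mbox{in }\R^3
\end{array}\right.
\]
come to an end. Here $v$ is a radial pair potential, $\rho\geq0$ is the density, $\beta>0$ is the inverse temperature, and the unknowns are the total and direct correlation functions $h$ and $c$.

The first line of $(P)$ is the Ornstein--Zernike relation and the second is the hypernetted-chain (HNC) closure \cite{LGB,MH}. Together they form one of the basic equations of the theory of liquids \cite{HM}. The function $S=1+\rho\hat h$ is the structure factor, and $\beta S(0)/\rho$ is the isothermal compressibility. A theory of condensation is expected to have a \emph{spinodal}, that is, a curve of states $(\rho,\beta)$ at which $S(0)$ diverges, with the critical point at its top.

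Whether $(P)$ has such a curve has been discussed for a long time. In 1960, Green \cite{Gr} showed formally that a critical solution would have $h\sim r^{-2}$ and $S\sim k^{-1}$. Later computations found instead that the solution is lost while $S(0)$ is still finite. Brey and Santos \cite{BS} concluded that there is no critical point for a truncated Lennard-Jones potential. Belloni \cite{Be} concluded that there is no spinodal, and that the solution disappears by merging with a second one at a square-root branch point. Further numerical studies are in \cite{FCTS,SL,BPB}, and an approximate analysis of the breakdown for dilute ionic fluids is in \cite{HLS}. Fantoni and Pastore \cite{FP} relate the breakdown to a loss of convexity of the free energy, and give a sufficient condition for convexity at weak coupling. As far as we know, the absence of a spinodal has not been proved. A computation on a truncated domain cannot decide the matter, because a divergence of $S(0)$ comes from arbitrarily large distances.

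Our approach is to show that a large compressibility forces instability. Formally, if $h\sim Ar^{-2}$, then at large distances the second variation of the free energy is $A\int(\frac14|\nabla\phi|^2-r^{-2}\phi^2)$. This form has infinite Morse index, by the sharpness of Hardy's inequality. The same mechanism gives infinitely many turning points in supercritical elliptic problems \cite{JL,Da}, and in field theory it appears as the instability of scale-invariant solutions with a complex scaling dimension \cite{Ben,BD}. Two difficulties prevent us from using it directly. First, $(P)$ has no maximum principle, and no bound on $h$ is available at liquid densities. Second, nearly critical solutions are not known to approach a power law. We deal with the first by blow-up and a Liouville lemma, and with the second by building test functions out of the solution itself.

Let us now say what a solution is. Throughout we assume:
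\begin{itemize}
\item[$(V_0)$] $v:\R^3\to(-\infty,\infty]$ is radial, measurable and bounded below, and it is bounded and integrable outside some ball.
\end{itemize}
Thus $f=e^{-\beta v}-1\in L^1\cap L^\infty$. Let $X$ be the space of real radial functions in $L^1(\R^3)\cap C_0(\R^3)$, with norm $\|\cdot\|_1+\|\cdot\|_\infty$. We take $\gamma=h-c$ as the unknown.

\begin{definition}
A triple $(\rho,\beta,\gamma)\in[0,\infty)\times(0,\infty)\times X$ is a solution of $(P)$ if $\gamma=\rho\,c*h$, where $g=e^{\gamma-\beta v}$, $h=g-1$ and $c=h-\gamma$.
\end{definition}

This is the same as asking that $h,c$ be radial, bounded and integrable, and satisfy $(P)$. The functions $S$ and $D=1-\rho\hat c$ are continuous, tend to $1$ at infinity and have product $1$. Hence
\begin{equation}\label{basic}
D=1/S>0,\qquad \rho\hat\gamma=(1-D)^2/D\geq0 .
\end{equation}
Solutions are critical points of the Morita--Hiroike free energy. Its second variation is a positive multiple of
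\[
Q(\phi)=\int\Big(\frac1g-1\Big)\phi^2dx+\int D^2|\hat\phi|^2\dk ,
\]
see \cite[(2.14)]{FP}. The substitution $\phi=\sqrt g\,\psi$ turns $Q$ into the form of the bounded self-adjoint operator $L=I-\sqrt g\,(1-D^2)\sqrt g$ on radial $L^2$ functions, where $D$ acts as a Fourier multiplier.

\begin{definition}
The Morse index $m$ of a solution is the largest dimension of a subspace on which $L$ is negative definite. The solution is stable if $m=0$, and degenerate if $\ker L\neq\{0\}$. It is physical if a continuous path of non-degenerate solutions joins it to an ideal gas $(0,\beta_0,0)$.
\end{definition}

The path may change both $\rho$ and $\beta$, so liquid states reached through high temperatures are included. Lemma \ref{Lin} shows that physical solutions are stable, and that non-degeneracy means invertibility of the linearized equation. We shall use two further hypotheses:
\begin{itemize}
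\item[$(V_1)$] $r^4v(r)\to0$ as $r\to\infty$;
\item[$(V_2)$] $v$ is locally bounded in $r>0$, and for some $\alpha\geq\sigma>5$ we have $v(r)\asymp r^{-\alpha}$ near $0$ and $v(r)=O(r^{-\sigma})$ at infinity.
\end{itemize}
Clearly $(V_2)$ implies $(V_1)$. It holds for the Lennard-Jones potential $4(r^{-12}-r^{-6})$ and for its truncations. From now on $\K$ is a compact subset of $(0,\infty)^2$, and a solution is \emph{over} $\K$ if $(\rho,\beta)\in\K$. We begin with a bound that requires neither stability nor smallness.

\begin{theorem}\label{T1}
If $(V_2)$ holds, there is $M=M(v,\K)$ such that $\|\gamma\|_\infty\leq M$ for every solution over $\K$.
\end{theorem}

The next result describes the long-wave behaviour. It allows hard cores.

\begin{theorem}\label{T2}
Assume $(V_1)$ and let $M>0$. There is $C=C(v,\K,M)$ such that every solution over $\K$ with $\|\gamma\|_\infty\leq M$ satisfies
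\begin{itemize}
\item[a)] $C^{-1}\big(S(0)^{-1}+\min\{k,1\}\big)\leq S(k)^{-1}\leq C\big(S(0)^{-1}+\min\{k,1\}\big)$ for all $k\geq0$;
\item[b)] $\sup_kS(k)\leq e^{C(1+m)}$, where $m$ is its Morse index.
\end{itemize}
\end{theorem}

Together these theorems give our main result.

\begin{theorem}\label{T3}
Assume $(V_2)$.
\begin{itemize}
\item[a)] For each $m_0$, the solutions over $\K$ with $m\leq m_0$ form a compact subset of $\K\times X$. In particular, the compressibility of the physical solutions over $\K$ is bounded.
\item[b)] A continuous path of solutions over $\K$, parametrized by $[0,1)$, on which $S(0)$ is unbounded contains infinitely many degenerate solutions.
\item[c)] Let $\rho\mapsto\gamma_\rho$ be a maximal continuous branch of physical solutions at fixed $\beta$, and let $\rho^*\in(0,\infty)$ be an endpoint of its interval. As $\rho\to\rho^*$, the branch converges in $X$ to a stable degenerate solution. Near $\rho^*$ it is a convergent power series in $|\rho-\rho^*|^{1/n}$ for some integer $n\geq1$.
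\end{itemize}
\end{theorem}

The branch that starts at $\rho=0$ is called the \emph{gas branch}. At low temperature it does terminate, in the way Belloni observed. Let $B_2=-\frac12\int f\,dx$ be the second virial coefficient.

\begin{theorem}\label{T4}
Assume $(V_2)$, and that $v$ is continuous in $r>0$ with a negative minimum attained at a single radius $r_0$. For large $\beta$, the gas branch ends at
\[
\rho^*=\frac{\pi r_0^3}{e\,B_2^2}\,(1+o(1))\qquad(\beta\to\infty),
\]
where it merges with a second branch. Near the merging point there is no solution with $\rho>\rho^*$. On the gas branch, $S(0)=S^*-b\sqrt{\rho^*-\rho}+O(\rho^*-\rho)$ with $0<S^*,b<\infty$.
\end{theorem}

Finally, the decay required in Theorem \ref{T2} is sharp: $o(r^{-4})$ cannot be replaced by $O(r^{-4})$.

\begin{theorem}\label{T5}
Let $v=-(1+r^2)^{-2}$ and let $\beta$ be small. Then the gas branch is defined on a bounded interval $[0,\rho^*)$, it satisfies $\|\gamma\|_\infty\leq C\beta$, and $S(0)\to\infty$ as $\rho\to\rho^*$.
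\end{theorem}

The last two situations are sketched below.
\begin{center}
\begin{tikzpicture}[scale=.5]
\draw[thick,->](0,0)--(7,0) node[below]{$\rho$};
\draw[thick,->](0,0)--(0,5.5) node[left]{$S(0)$};
\draw[thick](0,1)..controls(3,1.3)and(5,1.8)..(5,2.8);
\draw[thick,dashed](5,2.8)..controls(5,3.5)and(4.2,3.9)..(3.2,4.1);
\draw[dotted](5,0) node[below]{$\rho^*$}--(5,2.8);
\draw(3.5,-1.2) node[below]{Fig. 1: Theorem \ref{T4}};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=.5]
\draw[thick,->](0,0)--(7,0) node[below]{$\rho$};
\draw[thick,->](0,0)--(0,5.5) node[left]{$S(0)$};
\draw[thick](0,1)..controls(4,1.4)and(4.7,2.2)..(4.9,5.4);
\draw[dotted](5,0) node[below]{$\rho^*$}--(5,5.4);
\draw(3.5,-1.2) node[below]{Fig. 2: Theorem \ref{T5}};
\end{tikzpicture}
\end{center}

In relation to the works quoted above:
\begin{itemize}
\item[$i)$] Theorem \ref{T3} proves, for Lennard-Jones type potentials, the absence of a spinodal and of a critical point predicted in \cite{BS,Be}, on the gas and on the liquid side;
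\item[$ii)$] Theorem \ref{T2} turns Green's formal law into a two-sided estimate, and excludes a divergence of $S$ at a non-zero wave number;
\item[$iii)$] Theorem \ref{T4} proves the square-root law for the cold gas and locates the branch point;
\item[$iv)$] Theorem \ref{T5} shows that the absence of a spinodal depends on the range of the potential.
\end{itemize}
Some questions remain. For hard cores the bound on $\gamma$ is a hypothesis. We prove that $n=2$ in Theorem \ref{T3}\,c) only in the setting of Theorem \ref{T4}. We do not decide whether unphysical solutions with arbitrarily large $S(0)$ exist.

Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we estimate the structure factor, and in Section 4 we count negative directions and prove Theorems \ref{T2} and \ref{T3}. Section 5 treats the gas branch. Our notation is as follows.
\begin{itemize}
\item A radial function is identified with its profile. We write $r=|x|$, and $k$ stands for both a wave vector and its length. Integrals with no indicated domain are over $\R^3$, and $\hat u(k)=\int e^{-ik\cdot x}u\,dx$.
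\item $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We write $u^\pm=\max\{\pm u,0\}$.
\item $j(t)=1-\sin t/t\asymp\min\{1,t^2\}$. For radial $u$ we have $\hat u(0)-\hat u(k)=\int j(kr)u\,dx$.
\item $\eta\in C_c^\infty(B_1)$ is radial, with $\eta\geq0$, $\hat\eta\geq0$ and $\int\eta=1$. We put $\eta_t=t^{-3}\eta(\cdot/t)$.
\item $Z$ is the space of radial functions with $\|u\|_Z=\int|u|/\min\{1,r\}\,dx<\infty$.
\end{itemize}

\section{Proof of Theorem \ref{T1}}

We argue by blow-up, in the manner of Gidas and Spruck \cite{GS}. For a radial measure $H$ with no atom at $0$, we define its profile $H(ds)$ by $\int\varphi\,dH=4\pi\int_0^\infty s^2\varphi(s)H(ds)$ for radial $\varphi$. Bipolar coordinates give, for radial $b$,
\begin{equation}\label{conv}
(H*b)(r)=\frac{2\pi}{r}\int_0^\infty s\Big(\int_{|r-s|}^{r+s}t\,b(t)\,dt\Big)H(ds).
\end{equation}

\begin{lemma}\label{Lconv}
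If $\int_t^{t+1}|H|(ds)\leq A$ for all $t\geq0$, then $\min\{1,r\}\,|H*b|(r)\leq CA\|b\|_Z$.
\end{lemma}
\begin{proof}
We have $\int_{|r-t|}^{r+t}s\,|H|(ds)\leq CA\max\{r,t\}(1+\min\{r,t\})$. Exchanging the integrals in \eqref{conv}, we get $|H*b|(r)\leq CA\int_0^\infty(1+1/\min\{r,t\})|b(t)|t^2dt$, which implies the claim.
\end{proof}

The blow-up limit will be ruled out by the next lemma. Formally it is the sign argument of Cohn and Elkies \cite{CE}: the equation at $x=0$ gives $\int\hat\Gamma\leq0$. Since $\Gamma$ is not known to be bounded near $0$, this needs justification.

\begin{lemma}\label{Liou}
Let $\mu\geq0$ be a radial measure that vanishes near $0$ and satisfies $\sup_x\mu(B_1(x))<\infty$. Let $\Gamma$ be radial and continuous in $r>0$, with $\min\{1,r\}|\Gamma|\leq1$ and $\int r^2|\Gamma|\,dx<\infty$. If
\[
\hat\Gamma\geq0,\qquad\Gamma\geq0\ \mbox{ on }\operatorname{supp}\mu,\qquad\Gamma+\mu*\Gamma=0,
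\]
then $\Gamma=0$.
\end{lemma}
\begin{proof}
For small $t>0$ put
\[
\omega(t)=(\Gamma*\eta_t)(0)=\int\hat\Gamma(k)\hat\eta(tk)\dk\geq0 .
\]
The equation gives $\omega(t)=-\int\Gamma*\eta_t\,d\mu$. By Lemma \ref{Lconv}, $\mu*\eta_t\leq C/t$ in $r\geq1$. Thus, for $R\geq2$, the region $r\geq R$ contributes at most $Ct^{-1}\int_{r\geq R-1}|\Gamma|\,dx$. Since $\int_{B_R}\Gamma\,d\mu\geq0$, we obtain
\begin{equation}\label{om}
\omega(t)\leq\int_{B_R}|\Gamma-\Gamma*\eta_t|\,d\mu+\frac{\tau(R)}{tR^2},
\end{equation}
where $\tau$ is bounded and $\tau(R)\to0$ as $R\to\infty$. The integrand is uniformly bounded on $\operatorname{supp}\mu$, so the first term is $O(R^3)$. The choice $R=2t^{-1/5}$ gives $\omega(t)\leq Ct^{-3/5}$.

Hence $\bar\omega(t)=\int_0^1\omega(st)\,ds$ is finite. As $\int_0^1\hat\eta(stk)\,ds\gtrsim\min\{1,1/(tk)\}$, we have
\[
\int\hat\Gamma(k)\,\frac{\min\{1,tk\}}{k}\,dk\lesssim t\,\bar\omega(t).
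\]
In particular $\hat\Gamma/k\in L^1$, so the inversion formula $\Gamma(r)=\int\hat\Gamma(k)\frac{\sin kr}{kr}\dk$ holds for $r>0$. Since $|1-\hat\eta(tk)|\lesssim\min\{1,tk\}$, it gives $|\Gamma-\Gamma*\eta_t|(r)\lesssim t\bar\omega(t)/r$. The first term in \eqref{om} is therefore at most $C_1R^2t\,\bar\omega(t)$. Taking $R^2=1/(5C_1t)$, we find for each $\delta>0$ an interval $(0,t_\delta]$ on which
\[
\omega\leq\tfrac15\bar\omega+\delta .
\]
The averaging $\omega\mapsto\bar\omega$ multiplies $t^{-3/5}$ by $5/2$. By induction, $\omega(t)\leq2^{-l}Ct^{-3/5}+\frac54\delta$ on $(0,t_\delta]$ for every $l$. So $\omega(t)\to0$ as $t\to0$, and Fatou's lemma gives $\hat\Gamma=0$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{T1}.}}
Constants depend only on $v$ and $\K$. From $c=g-1-\gamma$, $g-1\geq\log g$ and $\rho\int c<1$, we get
\begin{equation}\label{cminus}
c^-\leq\min\{1+|\gamma|,\beta v^+\},\qquad\|c\|_1\leq\rho^{-1}+2\|c^-\|_1 .
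\end{equation}
If $\gamma\neq0$, there is a unique $a>0$ with $\sup_ra^\alpha\min\{1,r/a\}|\gamma(r)|=1$. It is enough to bound $a$ from below. Indeed, in that case $|\gamma|\lesssim1/\min\{1,r\}$, so $g\lesssim1$ by $(V_2)$ and $\|c\|_1\lesssim1$ by \eqref{cminus}. Then $\|\gamma\|_\infty\leq\rho\|h\|_\infty\|c\|_1\lesssim1$.

Suppose that $a=a_n\to0$ along a sequence of solutions over $\K$. Put $\varepsilon_n=\rho a^3\to0$, $N_n=\rho a^{3-\alpha}\to\infty$ and
\[
\Gamma_n(x)=a^\alpha\gamma(ax),\quad b_n(x)=-a^\alpha c(ax),\quad\mu_n(x)=\varepsilon_ng(ax),\quad H_n=\mu_n-\varepsilon_n .
\]
Then $\sup_r\min\{1,r\}|\Gamma_n|=1$ and
\begin{equation}\label{resc}
\Gamma_n=-H_n*b_n,\qquad b_n=\Gamma_n-H_n/N_n,\qquad1+N_n\hat b_n=(1+\hat H_n)^{-1}>0 .
\end{equation}

\noindent\textit{Claim 1: There is $\kappa>0$ such that, for large $n$, $\mu_n\leq\varepsilon_n$ in $B_\kappa$ and $\sup_x\int_{B_1(x)}\mu_n\leq C$.}

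For $r\leq1$ we have $\log g(ax)\leq a^{-\alpha}(r^{-1}-C^{-1}r^{-\alpha})$, which gives the first assertion. The function $\eta_\kappa+H_n*\eta_\kappa$ has a non-negative Fourier transform, so it is largest at $0$. Its value there is at most $\eta_\kappa(0)$, because $H_n\leq0$ in $B_\kappa$. Hence $\mu_n*\eta_\kappa\leq\eta_\kappa(0)+\varepsilon_n$, and the claim follows since $\eta(0)>0$. By radial symmetry, Lemma \ref{Lconv} now applies to $H_n$ uniformly in $n$.

\medskip
\noindent\textit{Claim 2: $\limsup_n\int\min\{r^2,R^2\}|b_n|\,dx\leq C$, with $C$ independent of $R\geq1$.}

By \eqref{cminus} and $(V_2)$, $b_n^+\lesssim\min\{r^{-1},r^{-\sigma}\}$. As $\sigma>5$, this gives $\int r^2b_n^+\lesssim1$. Next, $H_n\geq-\varepsilon_n$ implies, for large $n$,
\[
\int(1+\hat H_n)\,\eta_{1/R}\,dk=1+\int H_n(x)\hat\eta(x/R)\,dx\geq1-C\varepsilon_nR^3\geq\tfrac12 .
\]
The integral $\int(Rk)^{-2}\eta_{1/R}\,dk$ is finite and independent of $R$. So there is $k=k_n\in(0,1/R]$ with $1+\hat H_n(k)\gtrsim(Rk)^{-2}$. The last relation in \eqref{resc}, used at $k$ and at $0$, yields
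\[
\int j(kr)(b_n^--b_n^+)\,dx=\hat b_n(k)-\hat b_n(0)\leq CR^2k^2/N_n .
\]
Dividing by $k^2$, we obtain $\int\min\{r^2,k^{-2}\}b_n^-\leq C+CR^2/N_n$. This proves the claim.

\medskip
Along a subsequence, $\mu_n\to\mu$ vaguely and $\min\{1,r\}\Gamma_n\to\min\{1,r\}\Gamma$ weakly-$*$ in $L^\infty$. The profiles of $H_n/N_n$ tend to $0$ in $L^1_{\rm loc}[0,\infty)$, so $tb_n(t)\rightharpoonup t\Gamma(t)$ weakly in $L^1_{\rm loc}[0,\infty)$. By Claim 2 and \eqref{resc},
\begin{equation}\label{tail}
\int r^2|\Gamma|\,dx\leq C,\qquad\limsup_n\|b_n\one_{r>R}\|_Z\leq CR^{-2},\qquad\hat\Gamma=\lim_n\hat b_n\geq0 .
\end{equation}
The primitives of $tb_n(t)\one_{t\leq R}$ converge uniformly. By \eqref{conv}, $r\,H_n*(b_n\one_{r\leq R})$ tends to $r\,\mu*(\Gamma\one_{r\leq R})$ uniformly for bounded $r$. Lemma \ref{Lconv} and \eqref{tail} control the remaining parts. Therefore $r\Gamma_n\to r\Gamma$ uniformly for bounded $r$, the function $\Gamma$ is continuous in $r>0$, and $\Gamma+\mu*\Gamma=0$.

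If $\Gamma(r_1)<0$ for some $r_1>0$, then near $r_1$ we have $\Gamma_n<0$ for large $n$, and so $\mu_n\lesssim\varepsilon_n$. Thus $\Gamma\geq0$ on $\operatorname{supp}\mu$, and Lemma \ref{Liou} gives $\Gamma=0$. Now \eqref{resc} and \eqref{tail} imply $\|b_n\|_Z\to0$. By Lemma \ref{Lconv}, $1=\sup_r\min\{1,r\}|\Gamma_n|\to0$, a contradiction. \qed

\section{Long-wave behaviour of the structure factor}

In this section we consider solutions over $\K$ with $\|\gamma\|_\infty\leq M$. All constants and rates of convergence depend only on $v$, $\K$ and $M$. Write
\[
c=fe^\gamma+w,\qquad w=e^\gamma-1-\gamma\asymp\gamma^2 .
\]
Since $\rho\int c<1$, the norms $\|\gamma\|_2$, $\|h\|_2$, $\|c\|_1$ and $\|c\|_\infty$ are bounded. With $D_0=D(0)$ we have $D(k)=D_0+\rho\int j(kr)c\,dx$. As $tj'(t)$ is bounded and $|\hat c(k)|\leq k^{-1}\int|c|/r\,dx$, it follows that
\begin{equation}\label{easy}
D\lesssim1,\qquad|1-D(k)|\lesssim1/k,\qquad|D'(k)|\lesssim1/k .
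\end{equation}
Only $(V_0)$ has been used so far. We introduce
\[
E(k)=D_0+\frac\rho2\int j(kr)\gamma^2dx,\qquad s(k)=\rho k\hat\gamma(k)=\frac{k(1-D(k))^2}{D(k)}\geq0 .
\]
The function $E$ will be the principal part of $D$. It satisfies inequalities with explicit constants.

\begin{lemma}\label{LE}
For $0<p\leq q$ we have $E(p)\leq\frac85E(q)$ and $|1-E(p)/E(q)|\leq1-p^2/q^2$. Moreover $|tj'(t)|\leq2j(t)$.
\end{lemma}
\begin{proof}
We have $(tj)'=1-\cos t\geq0$ and $(j/t^2)'=t^{-4}(3\sin t-t(2+\cos t))\leq0$. The second sign holds because $t-3\sin t/(2+\cos t)$ has derivative $(1-\cos t)^2/(2+\cos t)^2$. In particular $-j\leq tj'\leq2j$.

Let $0<t_1\leq t_2$. If $t_2\leq\pi$, then $j(t_1)\leq j(t_2)$. If $t_2>\pi$, then $j(t_1)\leq1+1/\pi$ and $j(t_2)\geq1-1/(2\pi)$, so $j(t_1)/j(t_2)\leq(2\pi+2)/(2\pi-1)<8/5$. Integrating these inequalities, we get
\[
t^{-2}\leq E(p)/E(q)\leq\min\{t,8/5\},\qquad t=q/p .
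\]
Finally $\min\{t,8/5\}\leq2-t^{-2}$ for $t\geq1$, since $t^3-2t^2+1=(t-1)(t^2-t-1)\leq0$ on $[1,8/5]$.
\end{proof}

\begin{lemma}\label{LD}
Assume $(V_1)$. Then $D(k)\asymp D_0+\min\{k,1\}$ and $s(k)+k|s'(k)|\lesssim1$ for all $k>0$. Moreover $D(k)/E(k)\to1$ uniformly as $k\to0$.
\end{lemma}
\begin{proof}
\textit{Step 1.} Fix $k_1>0$. By \eqref{easy}, $D$ has Lipschitz constant $\ell=C/k_1$ on $[k_1,\infty)$. As $S-1=\rho\hat h$ is bounded in $L^2$, we have for $k\geq k_1$
\[
\frac1{D(k)(D(k)+\ell)}=\int_0^1\frac{dt}{(D(k)+\ell t)^2}\leq\int_k^{k+1}S(p)^2dp\leq C(k_1).
\]
So $D\asymp1$ on $[k_1,\infty)$, with constants depending on $k_1$.

\textit{Step 2.} By $(V_1)$, $\rho\int j(kr)|f|e^\gamma dx\leq k\zeta(k)$, where $\zeta$ is non-decreasing and $\zeta(0^+)=0$. Hence
\begin{equation}\label{DE}
C^{-1}E-k\zeta\leq D\leq CE+k\zeta,\qquad k|D'|\leq CE+2k\zeta .
\end{equation}
Let $\theta>0$ be small, and suppose that $E(k)\leq\theta k$ and $\zeta(k)\leq\theta$ for some $k\leq1$. By Lemma \ref{LE} and \eqref{DE}, $D\leq C\theta k\leq\frac12$ in $B_k$. Then $\hat\gamma\gtrsim1/(\theta k)$ there, by \eqref{basic}. The Cauchy--Schwarz inequality gives
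\[
\frac1{\theta k}\lesssim\int\hat\gamma(p)\eta_k(p)\,dp=\int\gamma(x)\hat\eta(kx)\,dx\lesssim E(k)^{1/2}\Big(\int\frac{\hat\eta(kx)^2}{j(kr)}dx\Big)^{1/2}\lesssim\frac{\theta^{1/2}}{k}.
\]
We fix $\theta$ so small that this is impossible. Thus $E(k)>\theta k$ for small $k$, and \eqref{DE} provides $k_1>0$ such that
\[
D\asymp E\gtrsim D_0+k\quad\mbox{and}\quad k|D'|\lesssim D\qquad\mbox{on }(0,k_1].
\]
Recall that $\rho\hat\gamma=(1-D)^2/D$, so $\rho\hat\gamma'=(1-D^{-2})D'$. We use the last display for $k\leq k_1$, and Step 1 with \eqref{easy} for $k\geq k_1$. This gives $\hat\gamma\lesssim k^{-1}$ and $|\hat\gamma'|\lesssim k^{-2}$, that is, $s+k|s'|\lesssim1$. In particular
\begin{equation}\label{lip}
|qs(p)-ps(q)|\leq(q-p)s(p)+p|s(q)-s(p)|\lesssim q-p\qquad(0<p\leq q).
\end{equation}

\textit{Step 3.} By Plancherel's theorem, $\int j(kr)\gamma^2dx=\frac12(2\pi)^{-3}\int|\hat\gamma(p+k)-\hat\gamma(p)|^2dp$, where $p$ and $k$ are vectors. In bipolar coordinates this reads
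\begin{equation}\label{planch}
E(k)-D_0=\frac1{8\pi^2\rho k}\int_0^\infty A(k,p)\,dp,\qquad A(k,p)=\int_{\max\{p,k-p\}}^{p+k}\frac{(qs(p)-ps(q))^2}{pq}\,dq .
\end{equation}
The last interval has length at most $2\min\{p,k\}$. On it, $q-p\leq k$ and $q\geq\max\{p,k/2\}$. So \eqref{lip} gives
\begin{equation}\label{Ab}
A(k,p)\lesssim\min\{k,k^3/p^2\}.
\end{equation}
Therefore $E(k)-D_0\lesssim k$, which completes the two-sided bound for $D$.

\textit{Step 4.} Since $0\leq\hat\gamma\lesssim1/k$ and $\int\hat\gamma=(2\pi)^3\gamma(0)\lesssim1$, we have $|\gamma(r)|\lesssim r^{-1}\int\hat\gamma/k\,dk\lesssim1/r$. Thus $|w-\gamma^2/2|\lesssim\gamma^2/r$. Using $j(kr)/r\lesssim k\,j(kr)^{1/2}$, we get
\[
\int j(kr)\,|w-\gamma^2/2|\,dx\lesssim k\|\gamma\|_2\,(E(k)-D_0)^{1/2}\lesssim k^{3/2}.
\]
Hence $|D-E|\leq k\zeta(k)+Ck^{3/2}$, while $E\gtrsim k$ for small $k$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

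We keep the conventions of Section 3. At large distances $Q$ is close to
\[
Q_0(\phi)=\int D^2|\hat\phi|^2\dk-\int\gamma\phi^2dx .
\]
The following proposition finds a negative direction in every sufficiently wide band of small wave numbers above $D_0$. The weight $s^{1/2}$ is chosen so that both terms of $Q_0$ can be compared with the same integral.

\begin{proposition}\label{Pneg}
Assume $(V_1)$. There are $T,\bar\lambda>0$ with the following property. If $D_0\leq\lambda\leq\bar\lambda$ and $J=[\lambda,e^T\lambda]$, then the function $\phi_\lambda$ defined by $\hat\phi_\lambda(k)=k^{-5/2}s(k)^{1/2}\one_J(k)$ satisfies $Q_0(\phi_\lambda)\leq-1$.
\end{proposition}
\begin{proof}
Let $\varepsilon\in(0,\frac12)$ and $T\geq1$. The constants below do not depend on them. By Lemma \ref{LD}, there is $k_\varepsilon>0$ such that, for $D_0\leq k\leq k_\varepsilon$,
\begin{equation}\label{win}
s(k)\asymp1,\qquad\Big|\frac{s(k)E(k)}k-1\Big|\leq\varepsilon^2,\qquad\frac{D^2s}k=D(1-D)^2\leq(1+\varepsilon)E .
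\end{equation}
Put $\bar\lambda=\frac12e^{-T}k_\varepsilon$, $\Lambda=e^T\lambda$ and
\[
\Sigma=\frac1{8\pi^4\rho}\int_Js(k)^2\,\frac{dk}k\asymp T .
\]

We first estimate the positive term. By \eqref{win}, it is at most $\frac{1+\varepsilon}{2\pi^2}\int_JEk^{-2}dk$. Insert \eqref{planch}. The term $D_0$ contributes at most $1$ to the integral. By \eqref{Ab}, the ranges $p<\lambda$ and $p>\Lambda$ contribute at most $C\int_J(\lambda k^{-2}+\Lambda^{-1})\,dk\leq C$. If $p,k\in J$, then $q\leq2\Lambda$, and we integrate first in $k$ using $\int_{q-p}^{q+p}k^{-3}dk=2pq/(q^2-p^2)^2$. The result is
\[
\int_J\frac{E}{k^2}\,dk\leq C+\frac1{4\pi^2\rho}\int_J\int_p^{2\Lambda}\Theta^2\,dq\,dp,\qquad\Theta=\frac{|qs(p)-ps(q)|}{q^2-p^2}.
\]
For $q\leq(1+\varepsilon)p$ we use the bound $\Theta\lesssim1/q$, which comes from \eqref{lip}. For $q\geq(1+\varepsilon)p$ we have $q^2-p^2\geq\varepsilon q^2/2$. By \eqref{win} and Lemma \ref{LE},
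\[
|qs(p)-ps(q)|\leq\frac{pq}{E(p)}\Big|1-\frac{E(p)}{E(q)}\Big|+C\varepsilon^2q\leq\frac p{E(p)}\,\frac{q^2-p^2}q+C\varepsilon^2q ,
\]
so $\Theta\leq(s(p)+C\varepsilon)/q$ in this range. Altogether $\int_p^{2\Lambda}\Theta^2dq\leq(s(p)^2+C\varepsilon)/p$, and
\begin{equation}\label{kin}
\int D^2|\hat\phi_\lambda|^2\dk\leq\Sigma+C\varepsilon T+C .
\end{equation}

For the other term, \eqref{conv} applied to $\hat\phi_\lambda*\hat\phi_\lambda$ gives
\[
\int\gamma\phi_\lambda^2\,dx=\frac1{8\pi^4\rho}\int_0^\infty s(k)\iint_{\substack{p,q\in J\\|p-q|\leq k\leq p+q}}\frac{\sqrt{s(p)s(q)}}{(pq)^{3/2}}\,dp\,dq\,dk .
\]
The integrand is non-negative, so we may keep only $k\in J$ and $p,q\leq k$. There \eqref{win} and Lemma \ref{LE} give $s(p)\geq\frac58(1-2\varepsilon^2)\frac pk\,s(k)$, and likewise for $q$. Since $\int_0^y-\log(1-t)\,dt/t=\sum_{l\geq1}y^l/l^2\leq\pi^2y/6$ for $0\leq y\leq1$, with equality at $y=1$, we have
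\[
\iint_{\substack{\lambda\leq p,q\leq k\\p+q\geq k}}\frac{dp\,dq}{pq}\geq\frac{\pi^2}6\Big(1-\frac{2\lambda}k\Big).
\]
Consequently
\begin{equation}\label{pot}
\int\gamma\phi_\lambda^2\,dx\geq\frac{5\pi^2}{48}\,\Sigma-C\varepsilon T-C .
\end{equation}
Now $5\pi^2>48$ and $\Sigma\gtrsim T$. The result follows from \eqref{kin} and \eqref{pot} on choosing first $\varepsilon$ small and then $T$ large.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{T2}.}}
Item a) is part of Lemma \ref{LD}. For b), fix $T$ and $\bar\lambda$ as above. Let $\lambda_0\leq\min\{\bar\lambda,1\}$ and $\ell\geq2e^T$, and put $\lambda_i=\lambda_0\ell^{-i}$. Consider the functions $\phi_i=\phi_{\lambda_i}$ for those $i\geq0$ with $\lambda_i\geq D_0$. Their Fourier supports are disjoint, and
\[
\|\hat\phi_i\|_1\lesssim\lambda_i^{1/2},\qquad\|D\hat\phi_i\|_2\lesssim1 .
\]
For $i<l$ the supports are at distance at least $\lambda_i/2$. Since $\hat\gamma\lesssim1/k$, we get $|\int\gamma\phi_i\phi_l|\lesssim\ell^{-(l-i)/2}$. We may therefore fix $\ell$ so large that every $\phi=\sum t_i\phi_i$ satisfies
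\[
Q_0(\phi)\leq-\tfrac12|t|^2,\qquad\|\phi\|_\infty\lesssim\lambda_0^{1/2}|t|,\qquad\|D\hat\phi\|_2\lesssim|t|,
\]
where $|t|$ is the Euclidean norm.

Choose $R$ with $|v|\leq1$ in $r>R$, and put $\tilde\phi=\phi\one_{r>R}$, so that $\tilde\phi\in\sqrt g\,L^2$. Then $\|\phi-\tilde\phi\|_2\lesssim\|\phi\|_\infty$. In $r>R$ we have $|g^{-1}-1+\gamma|\lesssim|v|+\gamma^2$, and the integral of the right side over this region is bounded. Hence
\[
Q(\tilde\phi)\leq Q_0(\phi)+C\lambda_0^{1/2}|t|^2\leq-\tfrac14|t|^2
\]
once $\lambda_0$ is fixed small enough. So there are at most $m$ indices with $\lambda_i\geq D_0$. This means $D_0>\lambda_0\ell^{-m}$. By a), $\sup S\lesssim S(0)<\ell^m/\lambda_0$. \qed

\medskip
To pass from estimates to branches we need two more facts. Both use only $(V_0)$.

\begin{lemma}\label{Lcomp}
The solutions over $\K$ with $\|\gamma\|_\infty+\sup S\leq M$ form a compact subset of $\K\times X$.
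\end{lemma}
\begin{proof}
The set is closed. By \eqref{basic} and \eqref{easy}, $\hat\gamma\lesssim(1+k)^{-2}$ and $|\hat\gamma'|\lesssim k^{-1}(1+k)^{-1}$. By Rellich's theorem, any sequence in the set has a subsequence for which $(\rho_n,\beta_n)$ converges and $\gamma_n$ converges in $L^2$ and almost everywhere. Then $c_n=f_ne^{\gamma_n}+(e^{\gamma_n}-1-\gamma_n)$ converges in $L^1\cap L^2$ to some $c$, and $1-\rho\hat c\geq1/M$. By Wiener's lemma, $\delta_0-\rho c$ is invertible in the convolution algebra $\R\delta_0\oplus L^1$. Inversion is continuous and $(\delta_0-\rho_nc_n)^{-1}=\delta_0+\rho_nh_n$. So $h_n=c_n+\gamma_n$ converges in $L^1\cap L^2$, and $\gamma_n=\rho_nc_n*h_n$ converges in $X$.
\end{proof}

\begin{lemma}\label{Lin}
Let $\mathcal F(\rho,\beta,\gamma)=\gamma-\rho\,c*h\in X$. At a solution, $\partial_\gamma\mathcal F$ is Fredholm of index zero, and it is invertible exactly when the solution is non-degenerate. The Morse index is locally bounded and lower semicontinuous on the set of solutions, and it is constant near each non-degenerate one.
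\end{lemma}
\begin{proof}
The map $\mathcal F$ is continuous, and analytic in $(\rho,\gamma)$. We have
\[
\partial_\gamma\mathcal F\,u=(\delta_0-\rho c)*u-\rho(c+h)*(hu).
\]
The first operator is invertible. The second is compact, as one sees by approximating $c+h$ and $h$ in $L^1\cap L^2$ by test functions.

The kernel consists of the $u\in X$ with $D\hat u=(S-D)\widehat{hu}$, or equivalently $\hat u=(1-D^2)\widehat{gu}$. If such a $u$ is non-zero, then $\sqrt g\,u$ is a non-zero element of $\ker L$. Conversely, let $L\psi=0$ and $u=(1-D^2)(\sqrt g\,\psi)\in L^2$. Then $\sqrt g\,u=\psi$ and $\hat u=(S^2-1)\widehat{hu}$. So $u$ is the convolution of two functions in $L^1\cap L^2$, and it belongs to $X$ and to the kernel.

Finally, $L-D^2$ is compact because $\sqrt g-1$ and $1-D^2$ are bounded and square integrable. Thus the essential spectrum of $L$ lies in $[\inf D^2,\infty)\subset(0,\infty)$. The assertions on the index follow, since $L$ depends continuously in norm on the solution.
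\end{proof}

At $\rho=0$ we have $L=I$. Hence physical solutions are stable.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{T3}.}}
a) Theorems \ref{T1} and \ref{T2} bound $\|\gamma\|_\infty$ and $\sup S$ on the set in question. It is closed by Lemma \ref{Lin}, hence compact by Lemma \ref{Lcomp}.

b) The index is constant on each parameter interval free of degenerate solutions, and it is bounded near each degenerate solution. If there were only finitely many of these, the index would be bounded on the path. By a), so would be $S(0)$.

c) By a), the branch has a stable limit point $\gamma^*$ at $\rho^*$. If it were non-degenerate, the implicit function theorem would give a local branch through it. Ours would meet that branch, coincide with it by local uniqueness, and so extend past $\rho^*$. Hence $\gamma^*$ is degenerate.

The rest is a standard argument of analytic bifurcation theory \cite{BT}. Lyapunov--Schmidt reduction identifies the solutions near $(\rho^*,\gamma^*)$ with the zeros of a real-analytic map in finitely many variables. The non-degenerate ones form a semianalytic set of dimension one. In a punctured neighbourhood of a point of its closure, such a set is a finite union of arcs that are parametrized analytically up to that point \cite{BM}. On each arc $\rho$ is non-constant, so the arc is given by a convergent power series in $|\rho-\rho^*|^{1/n}$. Our branch meets one of the arcs arbitrarily close to $(\rho^*,\gamma^*)$, and coincides with it by local uniqueness. \qed

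\section{Two ways in which the gas branch ends}

At low temperature $f$ concentrates on the sphere $r=r_0$, and $(P)$ reduces to a scalar equation.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{T4}.}}
Here $o(1)$ refers to $\beta\to\infty$, and functions may be complex valued. Let $Y\subset Z$ be the space of radial functions, continuous in $r>0$, with $\|u\|_Y=\|u\|_1+\sup\min\{1,r\}|u|<\infty$. By \eqref{conv}, $\|a*b\|_Y\lesssim\|a\|_Z\|b\|_Z$.

Since the minimum of $v$ is attained only at $r_0$, there are intervals $I=I_\beta$, centred at $r_0$ and shrinking to it, for which $F=\int f^+\one_I\,dx$ grows exponentially in $\beta$ and $\|f^+-f^+\one_I\|_Z=o(F)$. As $\|f^-\|_1\lesssim\beta$, we have $F=-2B_2(1+o(1))$. Put $\nu=f^+\one_I/F$ and write
\[
h=f^+e^\gamma+(e^{\gamma-\beta v^+}-1).
\]
For $\gamma$ in a bounded subset of $Y$, $(V_2)$ shows that $e^\gamma$ is bounded on $\operatorname{supp}f^+$, and that the last bracket is bounded in $L^\infty$ and is $O(\beta)$ in $Z$. So $h/F$ and $c/F$ both equal $\nu e^\gamma+o(1)$ in $Z$. With $\rho=\lambda/F^2$, the problem becomes
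\[
\gamma=\lambda\N(\gamma),\qquad\N(\gamma)=F^{-2}c*h=(\nu e^\gamma)*(\nu e^\gamma)+o(1).
\]
The map $\N:Y\to Y$ is holomorphic, and the error is uniform on bounded sets. For fixed $\beta$ it is also holomorphic into the complexification of $X$, since $h,c\in L^1\cap L^2$.

For large $\beta$, any three numbers in $I$ satisfy the triangle inequalities. If $a$ is supported in $I$, then \eqref{conv} gives
\begin{equation}\label{rank}
(a*a)(r)=\frac{2\pi}r\Big(\int_Ita(t)\,dt\Big)^2\qquad(r\in I).
\end{equation}
For $\sup_I|u|\leq\frac14$, let $\Psi(u)$ be $(\nu e^u)*(\nu e^u)$ divided by its value at $r_0$. By \eqref{rank}, that value is bounded away from $0$, and $\Psi(u)=r_0/r$ on $I$. Moreover $\|\Psi(0)\|_Y\lesssim1$ and $\|\Psi(u)-\Psi(0)\|_Y\lesssim\sup_I|u|$.

For complex $|z|<2$, write $\gamma=z\Psi(0)+u$ and define
\[
\mathcal T_z(u)=\frac{z\,\N(\gamma)}{\N(\gamma)(r_0)}-z\Psi(0)=z(\Psi(u)-\Psi(0))+o(1).
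\]
The second equality holds because $\gamma=z+u+o(1)$ on $I$. The fixed points of $\mathcal T_z$ correspond to the solutions with $\gamma(r_0)=z$, and then $\lambda=z/\N(\gamma)(r_0)$. We use the norm $\|u\|_*=\sup_I|u|+\theta\|u\|_Y$. Since $\Psi(u)-\Psi(0)$ vanishes on $I$, we can fix $\theta>0$, independently of $\beta$, so that
\[
\|\mathcal T_z(u)\|_*\leq\tfrac18\|u\|_*+o(1)\leq\tfrac1{16}\qquad\mbox{for }\|u\|_*\leq\tfrac14 .
\]
By Cauchy's estimate, $\mathcal T_z$ is a contraction of the ball $\|u\|_*\leq\frac18$. Its fixed point $u_z$ is $o(1)$, holomorphic in $z$, real for real $z$, and zero for $z=0$. We obtain a curve of solutions $\gamma_z=z\Psi(0)+u_z$. As $\int_It\nu\,dt\to1/(4\pi r_0)$, \eqref{rank} gives
\[
\lambda(z)=8\pi r_0^3\,ze^{-2z}(1+o(1))\qquad\mbox{uniformly in }|z|<2 .
\]
The derivatives converge locally uniformly as well. So $\lambda'$ has exactly one zero $z_*$ in $[0,1]$, with $z_*\to\frac12$, $\lambda''(z_*)<0$ and $\lambda(z_*)\to4\pi r_0^3/e$.

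Suppose that $\dot\gamma=\lambda(z)\N'(\gamma_z)\dot\gamma$, and put $\dot z=\dot\gamma(r_0)$. The derivative of $z/\N(\gamma)(r_0)$ in the direction $(\dot z,\dot\gamma)$ vanishes, and so $(\dot z,\dot\gamma)$ solves the linearized fixed point equation. Hence $\dot\gamma=\dot z\,\partial_z\gamma_z$ and $\lambda'(z)\dot z=0$. Thus $\gamma_z$ is non-degenerate for $0\leq z<z_*$.

By uniqueness of the fixed point, every solution near $\gamma_{z_*}$ lies on the curve, and so has $\lambda\leq\lambda(z_*)$. Therefore $\{\gamma_z:0\leq z<z_*\}$ is the whole gas branch, $z>z_*$ gives the second branch, and $\rho^*=\lambda(z_*)/F^2$ has the stated asymptotics. Finally, $S(0)=1+F^{-1}\lambda(z)(e^z+o(1))$ with a holomorphic error, so its $z$-derivative at $z_*$ is positive. Together with $\lambda''(z_*)<0$, this gives the square-root expansion. \qed

\medskip
With a tail of order $r^{-4}$, the potential itself contributes a term of order $k$ to $D$. At weak coupling this term dominates, and Hardy's inequality then gives stability.

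\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{T5}.}}
The constants in this proof are absolute. Consider a solution with $\rho>0$ and
\begin{equation}\label{boot}
\|\gamma\|_2+\|\gamma\|_\infty\leq\sqrt\beta .
\end{equation}
Then $c\geq fe^\gamma\gtrsim\beta|v|$ and $\|c\|_1+\|c\|_2\lesssim\beta$. The number $t=\rho\hat c(0)\in(0,1)$ satisfies $t\asymp\rho\beta$, so $\rho\lesssim1/\beta$. Since $\int j(kr)|v|\,dx\gtrsim\min\{k,1\}$, we have
\[
D(k)\geq1-t+C^{-1}t\min\{k,1\}\gtrsim\min\{k,1\}.
\]
From $\hat\gamma=\rho\hat c^2/D$ and $\rho|\hat c|<1$, we obtain $\hat\gamma\lesssim\beta/\min\{k,1\}$ and $\|\hat\gamma\|_1+\|\hat\gamma\|_2\lesssim\beta$. Thus \eqref{boot} improves to $\|\gamma\|_2+\|\gamma\|_\infty\lesssim\beta$. For small $\beta$, continuity shows that these bounds hold on the whole gas branch. In particular $\rho^*<\infty$.

Next, every solution satisfying \eqref{boot} is non-degenerate. Indeed, $V=\log g=\gamma+\beta|v|$ satisfies $\|V\|_2+\|V\|_\infty\lesssim\beta$, and $|\hat V|\lesssim\beta/k$ for $k\leq2$. Split $\phi=\phi_1+\phi_2$ with $\hat\phi_1=\hat\phi\one_{k\leq1}$. Hardy's inequality, applied to the function with Fourier transform $|\hat\phi_1|$, gives
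\[
\int V\phi_1^2\,dx\lesssim\beta\iint\frac{|\hat\phi_1(p)||\hat\phi_1(q)|}{|p-q|}\,dp\,dq\lesssim\beta\|\nabla\phi_1\|_2^2 .
\]
Also $\|\phi_1\|_\infty\lesssim\|\nabla\phi_1\|_2$, so the other terms of $\int V\phi^2$ are at most $C\beta(\|\nabla\phi_1\|_2\|\phi_2\|_2+\|\phi_2\|_2^2)$. As $g^{-1}-1\geq-V$, we conclude that
\[
Q(\phi)\geq(C^{-1}-C\beta)\int\min\{k^2,1\}|\hat\phi|^2dk>0\qquad(\phi\neq0).
\]

Since $c\geq0$, we have $\sup S=S(0)$. If $S(0)$ stayed bounded along a sequence $\rho_n\to\rho^*$, Lemma \ref{Lcomp} would give a limit solution at $\rho^*$ satisfying \eqref{boot}. It would be non-degenerate, and the gas branch would extend past $\rho^*$. Hence $S(0)\to\infty$. \qed

\end{document}
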